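\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{notation}[theorem]{Notation and Assumptions}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbf K}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\ord}{ord}

\title[Integral functions in $q$-bounded fields]{A short first-order definition of integral functions in $q$-bounded fields and undecidability}
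\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\KK$ be a $q$-bounded algebraic extension of $\F_p(t)$. Shlapentokh and Springer proved that the integral closure of $\F_p[u]$ is first-order definable in $\KK$ for infinitely many $u$. When $\KK$ has infinitely many constants, they deduced that $\KK$ is undecidable and that all polynomial rings $\F_p[w]\subset\KK$ are definable. We give a short proof of these results. It also yields more: one formula without parameters defines the integral closure of $\F_p[u]$ for \emph{every} $u$. The proof applies the Hasse Norm Principle to a single norm equation, and defines the ring of functions that are integral wherever this equation has no local solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraic extension of $\F_p(t)$, which need not be finite or separable. For $u\in\KK$, write $\OO_{\KK,u}$ for the integral closure of $\F_p[u]$ in $\KK$. In particular, $\kk=\OO_{\KK,0}$ is the field of constants.

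\begin{questions}
We work in the first-order language of rings.
\begin{enumerate}
\item For which $u$ can $\OO_{\KK,u}$, or $\F_p[u]$ itself, be defined in $\KK$?
\item When do $\KK$ and $\OO_{\KK,u}$ have undecidable theories?
\end{enumerate}
\end{questions}

Shlapentokh and Springer \cite{SS} studied these questions under the following local hypothesis, in which $q\neq p$ is a prime number.

\begin{definition}[$q$-boundedness]\label{def:bounded}
A valuation $v$ of $\KK$ is \emph{$q$-bounded} if $\ord_q[F_v:\F_p(t)_v]$ stays bounded as $F$ runs through the finite extensions of $\F_p(t)$ in $\KK$. Here the subscript denotes completion. The field $\KK$ is \emph{$q$-bounded} if all its valuations are.
\end{definition}

In \cite[Definition 6.6]{SS} the bound is imposed on all finite subextensions of $\bigcup_F F_v$. This is the same condition, since each of them lies in some $F_v$. Local degrees in a Galois extension divide the global degree, so the globally $q$-bounded Galois extensions of \cite[Definition 1.2]{SS} are $q$-bounded.

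We prove the main results of \cite{SS} in the following stronger form.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:S}]\label{thm:A}
If $\KK$ is $q$-bounded, then the relation $x\in\OO_{\KK,u}$ between $x$ and $u$ is definable in $\KK$ without parameters. Hence $\kk$ is definable without parameters, and for any finite set $\calS$ of primes of any global subfield, the ring of $\calS$-integral functions of $\KK$ is definable with one parameter.
\end{theorem}

\begin{theorem}[Corollary \ref{cor:undec}]\label{thm:B}
Suppose that $\KK$ is $q$-bounded and $\kk$ is infinite. Then one formula, with $w$ as its only parameter, defines $\F_p[w]$ for every non-constant $w\in\KK$. The theories of $\KK$ and of each such $\OO_{\KK,w}$ are undecidable.
\end{theorem}

Section \ref{sec:history} discusses earlier work, and Section \ref{sec:norm} collects standard facts about norms. Theorem \ref{thm:A} is proved in Sections \ref{sec:R} and \ref{sec:main}, and Theorem \ref{thm:B} in Section \ref{sec:poly}. Neither proof needs the theorems of \cite{SS} on integral closures of valuation rings, but we recover those too in Section \ref{sec:val}. No result of \cite{SS} is used.

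\subsection{The role of local obstructions}
A norm equation with coefficients $a,b$ fails to be locally solvable at finitely many primes of a global field. We make no attempt to control where all these obstructions lie. Instead we define, for \emph{every} pair $(a,b)$, the ring $R_{a,b}\subseteq\KK$ of functions that are integral at all obstructions of a large enough global subfield. This step requires no boundedness hypothesis. Since $R_{a,b}$ is integrally closed, it contains $\OO_{\KK,u}$ as soon as it contains $u$. On the other hand, any $q$-bounded valuation that is not a pole of $u$ can be made an obstruction at every finite level, while no pole of $u$ is one. Therefore $\OO_{\KK,u}$ is the intersection of the rings $R_{a,b}$ that contain $u$.

\begin{notation}\label{not}
The following conventions are in force throughout.
\begin{itemize}
\item A \emph{global field} is a finite extension of $\F_p(t)$, and $\zeta_q$ is a primitive $q$-th root of unity.
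\item For a prime $\pp$ of a global field $F$, the normalized valuation is $\ord_\pp$ and the completion is $F_\pp$.
\item Valuations are non-trivial, and $\OO_v$ is the ring of a valuation $v$ of $\KK$. Every prime of a global subfield extends to a valuation of $\KK$.
\item We use Hensel's lemma and weak approximation freely. We also use the valuative description of integral closure: for $x,u$ in a global field $F$, the element $x$ is integral over $\F_p[u]$ if and only if every pole of $x$ in $F$ is a pole of $u$.
\end{itemize}
\end{notation}

\section{A brief account of earlier work}\label{sec:history}

J.~Robinson introduced local-global principles into definability, for $\Q$ and for number fields \cite{R49,R59}. Rumely \cite{Rum} treated all global fields by means of norm forms. Rings of integers in infinite extensions of $\Q$ were defined by Videla \cite{Vid}, Fukuzaki \cite{Fuk} and Shlapentokh \cite{Shl}, who introduced $q$-boundedness. Her method was carried over to function fields by Mart\'inez-Ranero, Salcedo and Utreras \cite{MSU} and by Shlapentokh and Springer \cite{SS}. Both papers define $\calS$-integral functions under an extra boundedness hypothesis at the primes of $\calS$. The recent existential definitions of Pasten and Vidaux \cite{PV} and of Fehm \cite{Feh} concern global function fields and rational function fields, and play no part here.

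Poonen \cite{Poo} defined $\Z$ in $\Q$ by intersecting the semilocal rings attached to the non-split primes of quaternion algebras. Dittmann \cite[Proposition 2.9]{Dit} defined such rings for central simple algebras of prime degree over global fields, using reduced traces and results on irreducible polynomials over finite fields. Our rings $R_{a,b}$ are direct limits of these rings, and the plan of intersecting them is Poonen's, although we define them differently. Daans \cite[Proposition 4.2]{Daa} defines semilocal subrings of a global field by asking whether a fixed quaternion algebra splits over a varying quadratic extension. Lemma \ref{le:D} is a test of the same kind. The inductive shape of formula \eqref{eq:R} goes back to \cite{R49}.

\subsection{The proof of Shlapentokh and Springer}
The definition in \cite[Theorem 8.2]{SS} uses a norm equation over a tower of three auxiliary radical extensions, with coefficients restricted to two groups of units at $\calS$. Those groups are defined first, through another norm equation over another tower. This is where the primes of $\calS$ must be \emph{uniformly} $q$-bounded, and a further argument shows that such primes exist. Polynomial rings are then obtained from a theorem of Shlapentokh defining $\F_p[t]$ in $\kk[t]$, and from Demeyer's theorem that computably enumerable sets over $\F_p[t]$ are diophantine.

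The proof below has one norm equation and one auxiliary radical. It needs no unit groups, no uniform boundedness, and neither of the two theorems just mentioned. It does keep three ideas from \cite{SS}, which builds on \cite{Shl}: the radical $\sqrt[q]{1+y^{-1}}$ (Lemma 5.1 there), the recovery of a ring as a set of multipliers (Theorem 7.3), and congruences modulo $w-\alpha$ for constants $\alpha$ (Proposition 9.1). Theorem \ref{thm:A} contains Corollaries 8.4 and 8.5 and Theorem 8.7 of \cite{SS}. Theorem \ref{thm:B} and its proof give Corollaries 9.2, 9.3 and 10.2.

\section{Norm equations and their local obstructions}\label{sec:norm}

We need two classical facts about norms; see \cite[\S9]{Tat} and \cite[Chapter V, \S2]{Ser}.

\begin{theorem}\label{thm:norms}
The following hold.
\begin{enumerate}[(a)]
\item (Hasse Norm Principle.) Let $M/F$ be a cyclic extension of global fields. An element of $F^\times$ is a norm from $M$ if and only if it is a norm from $MF_\pp$ to $F_\pp$ for every prime $\pp$ of $F$.
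\item In an unramified extension of local fields of degree $n$, a nonzero element of the base field is a norm if and only if its order is divisible by $n$.
\end{enumerate}
\end{theorem}

Let $N_a(z_0,\dots,z_{q-1})$ be the determinant of multiplication by $\sum z_iX^i$ modulo $X^q-a$. It is a polynomial in $a$ and the $z_i$ with integer coefficients. Our equation is
\begin{equation}\label{eq:N}
N_a(z_0,\dots,z_{q-1})=b,
\end{equation}
where $a,b\neq0$. It is solvable in a field $E$ containing $\zeta_q,a,b$ if and only if $b$ is a norm from the cyclic extension $E(\sqrt[q]a)$. Indeed, this is the definition of the norm if $a$ is not a $q$-th power in $E$. Otherwise $E[X]/(X^q-a)$ is a product of $q$ copies of $E$, and both conditions hold.

\begin{definition}
Let $F$ be a global field containing $\zeta_q,a,b$. A prime $\pp$ of $F$ is an \emph{obstruction} if \eqref{eq:N} has no solution in $F_\pp$.
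\end{definition}

\begin{lemma}\label{le:obs}
Let $F$ be a global field containing $\zeta_q,a,b$, and let $\pp$ be a prime of $F$.
\begin{enumerate}[(a)]
\item The field $F$ has finitely many obstructions. If it has none, then \eqref{eq:N} is solvable in $F$.
\item Every obstruction of a finite extension of $F$ lies over an obstruction of $F$, with ramification index prime to $q$.
\item If $a\equiv1\bmod\pp$, then $\pp$ is not an obstruction.
\item If $a$ is a unit at $\pp$ whose residue is not a $q$-th power, and $q\nmid\ord_\pp b$, then $\pp$ is an obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime at which $q$ divides the orders of both $a$ and $b$ is not an obstruction. Indeed, $\sqrt[q]a$ then generates an unramified local extension of degree $1$ or $q$, and Theorem \ref{thm:norms}(b) applies. This gives the finiteness in (a) and the claim about ramification in (b). The rest of (a) is the Hasse Norm Principle. The rest of (b) holds because a solution in $F_\pp$ is a solution in every extension of $F_\pp$. In (c), the element $a$ is a $q$-th power in $F_\pp$. In (d), the extension $F_\pp(\sqrt[q]a)$ is unramified of degree $q$, so $b$ is not a norm.
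\end{proof}

The next routine lemma lets us assume that $\zeta_q\in\KK$.

\begin{lemma}\label{le:zeta}
Let $\KK'=\KK(\zeta_q)$. Every extension to $\KK'$ of a $q$-bounded valuation of $\KK$ is $q$-bounded. If a relation is definable in $\KK'$ without parameters, then its restriction to $\KK$ is definable in $\KK$ without parameters.
\end{lemma}

\begin{proof}
Each global subfield of $\KK'$ lies in $F(\zeta_q)$ for a global subfield $F$ of $\KK$, and $[F_v(\zeta_q):F_v]<q$. This proves the first claim. For the second, let $n=[\KK':\KK]$. All irreducible factors of the $q$-th cyclotomic polynomial over $\KK$ have degree $n$, so $\KK'\cong\KK[Z]/(g)$ over $\KK$ for every monic divisor $g$ of degree $n$. Rewrite the defining formula in the basis $1,Z,\dots,Z^{n-1}$, and quantify existentially over the coefficients of such a divisor $g$.
\end{proof}

\section{Defining integrality at the obstructions}\label{sec:R}

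In this section $\KK$ is any algebraic extension of $\F_p(t)$ containing $\zeta_q$. Fix $a,b\in\KK^\times$ and put $F_0=\F_p(t,\zeta_q,a,b)$. As $F$ runs through the global fields with $F_0\subseteq F\subseteq\KK$, set
\[
R(F)=\{x\in F:\ord_\pp x\geq0\text{ for every obstruction $\pp$ of $F$}\},
\qquad R_{a,b}=\bigcup_F R(F).
\]
The union is directed by Lemma \ref{le:obs}(b), and each ring $R(F)$ is integrally closed in $F$. Hence \emph{$R_{a,b}$ is a subring of $\KK$ that is integrally closed in $\KK$.} We will define it from the set
\[
D_{a,b}=\{0\}\cup\bigl\{y\in\KK^\times:\text{\eqref{eq:N} is solvable in }\KK\bigl(\sqrt[q]{1+y^{-1}}\bigr)\bigr\}.
\]

The condition $y\in D_{a,b}$ is first-order in $a,b,y$. To see this, put $d=1+y^{-1}$. The ring $\KK[Y]/(Y^q-d)$ is isomorphic to $\KK(\sqrt[q]d)$ unless $d$ is a $q$-th power, in which case it contains $\KK=\KK(\sqrt[q]d)$ and has a $\KK$-algebra map onto it. So we may ask instead for a solution in this ring. Expanding in the basis $1,Y,\dots,Y^{q-1}$ turns \eqref{eq:N} into $q$ polynomial equations over $\KK$, whose coefficients are fixed integer polynomials in $a,b,d$.

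\begin{lemma}\label{le:D}
The sets $D_{a,b}$ and $R_{a,b}$ are related as follows.
\begin{enumerate}[(a)]
\item $D_{a,b}\subseteq R_{a,b}$.
\item There is a nonzero $c\in R_{a,b}$ such that, for all $y\in\KK$, if $cy^q\in R_{a,b}$ then $cy^q\in D_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in D_{a,b}$ be nonzero, and let $\theta^q=1+y^{-1}$. Then \eqref{eq:N} has a solution in $F(\theta)$ for some global field $F$ with $F_0(y)\subseteq F\subseteq\KK$. If $\pp$ is a pole of $y$ in $F$, then $1+y^{-1}\equiv1\bmod\pp$, so $Y^q-(1+y^{-1})$ splits into linear factors over $F_\pp$. Thus $F(\theta)$ embeds in $F_\pp$ over $F$, and $\pp$ is not an obstruction. Therefore $y\in R(F)$.

(b) Choose $c\in F_0^\times$ of order $1$ at each of the finitely many obstructions of $F_0$. Then $c\in R(F_0)$. Suppose that $s=cy^q$ is a nonzero element of $R_{a,b}$, and choose $F$ with $y\in F$ and $s\in R(F)$. Let $\theta^q=1+s^{-1}$, and suppose that $F(\theta)$ has an obstruction $\PP$. Lemma \ref{le:obs}(b), applied over $F$ and over $F_0$, gives
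\[
\ord_\PP s\geq0\qquad\text{and}\qquad\ord_\PP s\equiv\ord_\PP c\not\equiv0\bmod q.
\]
Hence $\ord_\PP s>0$. But then $q\ord_\PP\theta=\ord_\PP(1+s^{-1})=-\ord_\PP s$, a contradiction. So $F(\theta)$ has no obstruction, and \eqref{eq:N} is solvable in $F(\theta)\subseteq\KK(\theta)$ by Lemma \ref{le:obs}(a).
\end{proof}

Our formula need not recognize the element $c$, because a wrong choice of $c$ never admits an element outside $R_{a,b}$.

\begin{proposition}\label{prop:R}
An element $x\in\KK$ lies in $R_{a,b}$ if and only if
\begin{equation}\label{eq:R}
\exists c\neq0\ \Bigl(c\in D_{a,b}\ \wedge\ \forall y\,\bigl(cy^q\in D_{a,b}\rightarrow c(xy)^q\in D_{a,b}\bigr)\Bigr).
\end{equation}
In particular, the relation $x\in R_{a,b}$ in $x,a,b$ is definable without parameters.
\end{proposition}

\begin{proof}
Let $x\in R_{a,b}$ and take $c$ from Lemma \ref{le:D}(b). For elements of the form $cy^q$, membership in $D_{a,b}$ is equivalent to membership in $R_{a,b}$. Since $R_{a,b}$ is a ring containing $c$ and $x$, condition \eqref{eq:R} holds.

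Conversely, \eqref{eq:R} gives $cx^{qn}\in D_{a,b}\subseteq R_{a,b}$ for all $n\geq0$, by induction. For large $n$, every pole of $x$ in $F_0(c,x)$ is a pole of $cx^{qn}$. Then $x$ is integral over $\F_p[cx^{qn}]\subseteq R_{a,b}$, so $x\in R_{a,b}$.
\end{proof}

\section{Defining rings of integral functions in \texorpdfstring{$q$}{q}-bounded fields}\label{sec:main}

Boundedness enters only through the following choice of $a$ and $b$.

\begin{lemma}\label{le:sep}
Assume $\zeta_q\in\KK$. If $v$ is a $q$-bounded valuation of $\KK$ and $u\in\OO_v$, then there are $a,b\in\KK^\times$ with $u\in R_{a,b}\subseteq\OO_v$.
\end{lemma}

\begin{proof}
Among the global subfields containing $\zeta_q$ and $u$, choose $F$ with $\ord_q[F_v:\F_p(t)_v]$ maximal. Let $\pp$ be the prime of $F$ below $v$. It is not a pole of $u$. Its residue field is finite and contains $\zeta_q$, so it contains an element that is not a $q$-th power. By weak approximation there is $a\in F$ that reduces to this element at $\pp$ and to $1$ at every pole of $u$. Take $b\in F$ with $\ord_\pp b=1$. By Lemma \ref{le:obs}(c), no pole of $u$ is an obstruction, so $u\in R(F)$.

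Let $F'$ be any global field with $F\subseteq F'\subseteq\KK$, and let $\pp'$ be its prime below $v$. By maximality, $e(\pp'/\pp)$ and $f(\pp'/\pp)$ are prime to $q$. Thus $q\nmid\ord_{\pp'}b$, and the residue of $a$ is still not a $q$-th power. By Lemma \ref{le:obs}(d), $\pp'$ is an obstruction, so $R(F')\subseteq\OO_v$. The union of these rings $R(F')$ is $R_{a,b}$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\KK$ is $q$-bounded, then the relation $x\in\OO_{\KK,u}$ is definable in $\KK$ without parameters. When $\zeta_q\in\KK$, it is equivalent to
\begin{equation}\label{eq:main}
\forall a\neq0\ \forall b\neq0\ \bigl(u\in R_{a,b}\rightarrow x\in R_{a,b}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Integrality over $\F_p[u]$ does not depend on the ambient field, so by Lemma \ref{le:zeta} we may assume $\zeta_q\in\KK$. Condition \eqref{eq:main} is first-order by Proposition \ref{prop:R}. It holds for $x\in\OO_{\KK,u}$ because each $R_{a,b}$ is integrally closed in $\KK$. If $x\notin\OO_{\KK,u}$, then some valuation $v$ of $\KK$ satisfies $v(u)\geq0>v(x)$, and Lemma \ref{le:sep} provides $a,b$ violating \eqref{eq:main}.
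\end{proof}

\begin{corollary}\label{cor:S}
Let $\KK$ be $q$-bounded, and let $\calS$ be a finite set of primes of a global subfield $K$. The integral closure in $\KK$ of the ring of $\calS$-integers of $K$ is definable with one parameter. The field $\kk$ is definable without parameters.
\end{corollary}

\begin{proof}
By Riemann--Roch, each prime of $\calS$ is the only pole of some element of $K$. The sum $u$ of these elements has pole set $\calS$, so the integral closure in question is $\OO_{\KK,u}$. For the constant field, take $u=0$.
\end{proof}

\section{Defining polynomial rings and first-order undecidability}\label{sec:poly}

The following description of $\F_p[w]$ holds in any algebraic extension $\KK$ of $\F_p(t)$ with infinitely many constants.

\begin{proposition}\label{prop:poly}
Suppose that $\kk$ is infinite and $w\in\KK\setminus\kk$. An element $x\in\KK$ lies in $\F_p[w]$ if and only if
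\begin{equation}\label{eq:poly}
\forall\alpha\in\kk\ \exists\beta\in\kk\ \left(\frac{x-\beta}{w-\alpha}\in\OO_{\KK,w}\ \wedge\ \frac{x-\beta^p}{w-\alpha^p}\in\OO_{\KK,w}\right).
\end{equation}
\end{proposition}

\begin{proof}
If $x=f(w)$ with $f\in\F_p[W]$, take $\beta=f(\alpha)$ and note that $\beta^p=f(\alpha^p)$.

Conversely, assume \eqref{eq:poly}. Then $x\in\OO_{\KK,w}$, so the minimal polynomial of $x$ over $\kk(w)$ is $P(w,X)$ for an irreducible $P\in\kk[W,X]$, monic in $X$ of some degree $n$. Let $\alpha,\beta$ be as in \eqref{eq:poly}. The integral element $(x-\beta)/(w-\alpha)$ also has degree $n$, so its minimal polynomial is $\sum_{i=0}^n g_i(w)X^i$ with $g_i\in\kk[W]$ and $g_n=1$. Clearing denominators gives
\[
P(W,X)=\sum_{i=0}^n g_i(W)(W-\alpha)^{n-i}(X-\beta)^i.
\]
If $n\geq2$, then $P$ and both of its partial derivatives vanish at $(\alpha,\beta)$, and there is such a point for every $\alpha\in\kk$. But $\kk$ is perfect and $P$ is not a $p$-th power, so one partial derivative is nonzero. It is coprime to $P$, and two coprime polynomials in two variables have only finitely many common zeros. Hence $n=1$, that is, $x=f(w)$ with $f\in\kk[W]$.

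Since $\OO_{\KK,w}\cap\kk(w)=\kk[w]$, condition \eqref{eq:poly} now says that $f(\alpha^p)=f(\alpha)^p$ for all $\alpha\in\kk$. As $\kk$ is infinite, $f(W^p)=f(W)^p$, and so $f\in\F_p[W]$.
\end{proof}

We also use the classical theorem that the ring $\F_p[t]$, with a constant symbol for $t$, has an undecidable first-order theory \cite{RMR,Den}.

\begin{corollary}\label{cor:undec}
Let $\KK$ be $q$-bounded with $\kk$ infinite. There is a formula $\psi(x,w)$ without parameters that defines $\F_p[w]$ for each $w\in\KK\setminus\kk$. For each such $w$, the ring $\F_p[w]$ is also definable in $\OO_{\KK,w}$ from $w$. The theories of $\KK$ and of $\OO_{\KK,w}$, in the language of rings without parameters, are undecidable.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, condition \eqref{eq:poly} is a formula $\psi(x,w)$ of the required kind. Given a sentence $\sigma$ about $\F_p[t]$, replace $t$ by $w$ and relativize all quantifiers to $\psi(\,\cdot\,,w)$, obtaining $\sigma'(w)$. For every non-constant $w$, the map $t\mapsto w$ is an isomorphism $\F_p[t]\to\F_p[w]$. So $\sigma$ holds in $\F_p[t]$ if and only if $\forall w\,(w\notin\kk\rightarrow\sigma'(w))$ holds in $\KK$. Thus $\KK$ is undecidable. Finally, $\KK$ is the fraction field of $\OO_{\KK,w}$, so formulas about $\KK$ translate effectively into formulas about $\OO_{\KK,w}$. This gives both claims about that ring.
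\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Defining integral closures of valuation rings}\label{sec:val}

For completeness we derive the auxiliary results \cite[Theorems 7.2 and 7.3]{SS}, the latter without its uniformity hypothesis. Let $\KK$ be any algebraic extension of a global field $K$, and let $\pp$ be a prime of $K$. The integral closure in $\KK$ of the valuation ring of $\pp$ is $\OO_{\pp,\KK}=\bigcap_{v\mid\pp}\OO_v$. By Riemann--Roch, we may fix $\pi\in K^\times$ whose only zero is $\pp$. For $T\subseteq\KK$, put
\[
T^*=\{x\in\KK:(1-\pi r)x\in T\text{ for some }r\in T\}.
\]

\begin{lemma}\label{le:star}
Let $T\subseteq\KK$.
\begin{enumerate}[(a)]
\item If $v\mid\pp$ and $T\subseteq\OO_v$, then $T^*\subseteq\OO_v$.
\item Let $\Sigma$ be a finite set of primes of a global subfield $F$. If $T$ contains every element of $\KK$ that is integral above $\Sigma$, then $\OO_{\pp,\KK}\subseteq T^*$.
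\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the element $1-\pi r$ is a unit at $v$. For (b), let $x\in\OO_{\pp,\KK}$ and consider the finitely many primes of $FK(x)$ above $\Sigma$. Choose $r\in FK(x)$ close to $0$ at those that lie over $\pp$, and close to $\pi^{-1}$ at the others. Then $r$ and $(1-\pi r)x$ are integral at all of them.
\end{proof}

\begin{theorem}
If every valuation of $\KK$ above $\pp$ is $q$-bounded, then $\OO_{\pp,\KK}$ is definable in $\KK$ with parameter $\pi$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:zeta}, with $\pi$ treated as a free variable, we may assume $\zeta_q\in\KK$. Each $R_{a,b}$ satisfies the hypothesis of Lemma \ref{le:star}(b), with $\Sigma$ the set of obstructions of $F_0$. For each $v\mid\pp$, some $R_{a,b}$ lies in $\OO_v$ by Lemma \ref{le:sep}. Hence $\OO_{\pp,\KK}=\bigcap_{a,b}R_{a,b}^*$, which is definable by Proposition \ref{prop:R}.
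\end{proof}

\begin{theorem}
Suppose there is a bound $B$ such that $e(\PP/\pp)\leq B$ and $\ord_q f(\PP/\pp)\leq B$ for every prime $\PP\mid\pp$ of every finite extension $F$ of $K$ in $\KK$. Then $\OO_{\pp,\KK}$ is existentially definable in $\KK$ with parameters.
\end{theorem}

\begin{proof}
Choose a power $m$ of $q$ so large that the unramified extension $F_\PP\F_{p^m}/F_\PP$ has degree greater than $B$ for all such $F$ and $\PP$. This is possible by the bound on $\ord_q f$, and it forces $m>B$. Let $N$ be a norm form of $\F_{p^m}/\F_p$. Over any field $E$ of characteristic $p$, the values of $N$ are the norms from $E\F_{p^m}$, because $E\otimes_{\F_p}\F_{p^m}$ is a product of copies of that field.

Take $b\in K$ with $\ord_\pp b=1$. Since $1\leq\ord_\PP b\leq B$, the equation $N(\mathbf z)=b$ has no solution in any of the fields $F_\PP$. Let $\Sigma$ be the set of zeros and poles of $b$ in $K$, and take $c\in K$ of order $1$ at each prime of $\Sigma$. Let $T$ consist of $0$ and those $x\in\KK^\times$ for which $N(\mathbf z)=b$ is solvable in $\KK[Y]/(h_x)$, where $h_x=Y^m-1-(cx^m)^{-1}$. Both $T$ and $T^*$ are existentially definable.

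Let $x\in T$ be nonzero, with a solution in $F[Y]/(h_x)$ for a global subfield $F\supseteq K(x)$. If $x$ had a pole $\PP\mid\pp$ in $F$, then $\ord_\PP(cx^m)\leq B-m<0$. By Hensel's lemma $h_x$ would have a root in $F_\PP$, giving a solution there, which is impossible. Thus $T\subseteq\OO_{\pp,\KK}$.

Now let $x\neq0$ be integral above $\Sigma$. Then $cx^m$ vanishes above $\Sigma$, so $h_x(0)\neq0$ and $h_x$ is separable. Hence $K(x)[Y]/(h_x)$ is a product of global fields $L$. At a prime of $L$ above $\Sigma$ we have $m\ord Y=-\ord c-m\ord x$. So $m$ divides $\ord c$, which is the ramification index over $K$. It follows that $m$ divides the order of $b$ at every prime of $L$. By Theorem \ref{thm:norms}, $b$ is a norm from $L\F_{p^m}$ for each $L$, and so $x\in T$. Lemma \ref{le:star} now gives $T^*=\OO_{\pp,\KK}$.
\end{proof}

\begin{thebibliography}{MSU24}

\bibitem[Daa23]{Daa} N. Daans, \emph{Universally defining $\Z$ in $\Q$ with $10$ quantifiers}, arXiv:2301.02107.

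\bibitem[Den79]{Den} J. Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic}, Logic Colloquium '78, North-Holland, 1979, 131--145.

\bibitem[Dit18]{Dit} P. Dittmann, \emph{Irreducibility of polynomials over global fields is diophantine}, Compos. Math. \textbf{154} (2018), 761--772.

\bibitem[Feh26]{Feh} A. Fehm, \emph{Existential definability in $\F_p(t)$}, arXiv:2612.11560.

\bibitem[Fuk12]{Fuk} K. Fukuzaki, \emph{Definability of the ring of integers in some infinite algebraic extensions of the rationals}, Math. Log. Q. \textbf{58} (2012), 317--332.

\bibitem[MSU24]{MSU} C. Mart\'inez-Ranero, D. Salcedo and J. Utreras, \emph{Undecidability of infinite algebraic extensions of $\F_p(t)$}, arXiv:2409.01492.

\bibitem[PV26]{PV} H. Pasten and X. Vidaux, \emph{Diophantine sets over global function fields}, arXiv:2611.31218.

\bibitem[Poo09]{Poo} B. Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. \textbf{131} (2009), 675--682.

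\bibitem[Rob49]{R49} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem[Rob59]{R59} J. Robinson, \emph{The undecidability of algebraic rings and fields}, Proc. Amer. Math. Soc. \textbf{10} (1959), 950--957.

\bibitem[Rob51]{RMR} R. M. Robinson, \emph{Undecidable rings}, Trans. Amer. Math. Soc. \textbf{70} (1951), 137--159.

\bibitem[Rum80]{Rum} R. Rumely, \emph{Undecidability and definability for the theory of global fields}, Trans. Amer. Math. Soc. \textbf{262} (1980), 195--217.

\bibitem[Ser79]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Shl18]{Shl} A. Shlapentokh, \emph{First-order decidability and definability of integers in infinite algebraic extensions of the rational numbers}, Israel J. Math. \textbf{226} (2018), 579--633.

\bibitem[SS24]{SS} A. Shlapentokh and C. Springer, \emph{First-order definitions of rings of integral functions over algebraic extensions of function fields and undecidability}, arXiv:2411.14960.

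\bibitem[Tat67]{Tat} J. Tate, \emph{Global class field theory}, Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem[Vid00]{Vid} C. Videla, \emph{Definability of the ring of integers in pro-$p$ Galois extensions of number fields}, Israel J. Math. \textbf{118} (2000), 1--14.

\end{thebibliography}

\end{document}
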